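\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assume}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Eliciting Informed Preferences with Bounded Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner wants to estimate a population's average value for a product, but people must pay to discover their own values. Camara, Immorlica and Lucier (2025) show that, as the sample and the payments grow without bound, he can approach the first best in some equilibrium while asymptotically meeting the no-information benchmark in all of them. We solve the problem when payments lie in $[0,T]$. The no-information benchmark can be met exactly, in every equilibrium, for any $T>0$. If values lie in $[0,1]$ and learning costs $C$, the best large-sample mean squared error that can be guaranteed in a favorable equilibrium is exactly $\delta(1-\delta)$, where $\delta=\min\{C/T,1/2\}$. With $n$ agents, the optimal error has order $1/n+\delta$ if the planner can privately randomize their roles. Without such randomization this rate is unattainable in general, although under subadditive costs a sample polynomial in $T$ comes within a logarithmic factor.

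\medskip\noindent\textit{Keywords}: Preference elicitation; limited liability; costly information.
\end{abstract}

\section{Introduction}

A survey about an unfamiliar product is only as good as the effort that respondents put into evaluating it. That effort is hidden, the answers cannot be verified, and there is a limit to what any respondent can be paid. How much accuracy does such a limit cost?

For example, take a firm that is about to launch earbuds that translate speech. A consumer would need several days of use to learn what they are worth to her. Cheaper shortcuts, like reading a review, may lead all consumers into the same mistake. The firm does not know which shortcuts exist, and it wants to estimate the average value that informed consumers would have.

Camara, Immorlica and Lucier \cite{CIL}, henceforth CIL, model this problem. Their main result (their Theorem 1) gives mechanisms with two large-sample guarantees. In every equilibrium, the estimate is at least as good as the prior mean. In some equilibrium, it converges to the true average. The payments in these mechanisms diverge, and the second guarantee comes with no rate. CIL leave bounded transfers and finite samples as open problems. We strengthen their theorem in both respects.

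\paragraph{Model.}
We use the model of CIL, with values in $[0,1]$ and every transfer in $[0,T]$. An agent can learn her value at cost $C$, and may have any finite collection of other signals. CIL also assume that signals can be combined. We need an assumption of that kind only for Theorem \ref{T5}.

\paragraph{Market Research.}
Theorem \ref{T1} gives mechanisms whose estimate is exactly calibrated in every equilibrium, whatever the cap and the costs. Hence it is never worse than the prior mean, even with three agents. In favorable equilibria, the limiting mean squared error is at most
\[
\delta(1-\delta),\qquad\text{where }\delta=\min\{C/T,\,1/2\}.
\]
The planner need not know $C$. Theorem \ref{T2} shows that this number is optimal for every $C$ and $T$. Letting $T\to\infty$ recovers the theorem of CIL.

\paragraph{Finite Samples.}
The sample size needed in Theorem \ref{T1} depends on the unknown environment. One would like error $O(1/n+C/T)$ in all environments at once, which would be optimal. This is possible if the planner can give agents private random instructions before they acquire information (Theorem \ref{T3}). It is impossible otherwise (Theorem \ref{T4}). Even without instructions, however, error $O\big((C/T)\log(T/C)\big)$ is achievable at a sample size that depends only on $T$ (Theorem \ref{T5}).

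\subsection{Related Literature}

\paragraph{Preference Elicitation.}
The model and both benchmarks are due to CIL, and we know of no later improvement of their theorem. Like them, we tie reports to values through the allocation, following Becker, DeGroot and Marschak \cite{BDM}. Their mechanism is much simpler than ours. Our aim is to find what is achievable.

\paragraph{Higher-Order Beliefs.}
Samet \cite{Samet} shows that iterated expectations converge to the expectation under the common prior, given what is common knowledge. Our estimator applies this idea to reports that are contingent on other agents' messages. Higher-order expectations are also used to aggregate exogenous information in \cite{PSM,CMP,Kong}.

\paragraph{Peer Prediction.}
Paying agents for reports that fit their peers' reports \cite{MRZ} is vulnerable to cheap signals \cite{GWL}. Remedies include a hierarchy of expertise \cite{KS} and letting the planner sample the cheap signals \cite{YZ}. Our planner knows nothing about these signals and observes none of them.

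\paragraph{Monitoring.}
Rahman \cite{Rahman} motivates costly monitors with secret random recommendations. Ichihashi, Li and Zou \cite{ILZ} use confidential assignments to make agents unsure of the monitoring hierarchy. Theorem \ref{T3} uses the same device, with a chain of geometric length as in the electronic mail game \cite{Rubinstein}. What is new is the bound on the information that survives when the technology is unknown and payments are capped.

\paragraph{Scoring Rules and Other Tools.}
Binary bets are known to give strong incentives under a cap when the state is observed \cite{LHSW}. Asking agents to report what is common knowledge among them is standard in implementation theory \cite{Maskin}. The proof of Theorem \ref{T5} borrows from boosting \cite{Friedman}, from team-maxmin equilibria \cite{vSK}, and from the use of Bernoulli factories to make incentives exact \cite{DHKN}.

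\section{Model}

There are $n$ agents. Agent $i$ has value $v_i\in[0,1]$ for a product. Any other interval of values reduces to this one, after rescaling money and charging the lowest value for the product.

\subsection{Information Acquisition}

Nature draws a state $\omega\in\Omega$ and then types $\theta_1,\dots,\theta_n$ that are i.i.d.\ given $\omega$. The value $v_i$ is a function of $\theta_i$. Agent $i$ buys one \emph{signal} $s$ from a set common to all agents, and observes its realization $s(\omega,\theta_i)$. She chooses before observing anything, so only the expected cost $c(s)\geq0$ matters. We discard signals of infinite cost and states of probability zero. These primitives form the \emph{instance} $I$, which is known to the agents and unknown to the planner.

\subsection{Assumptions}

\begin{assume}
There are finitely many states, types and signals.
\end{assume}

\begin{assume}
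Some signal is \emph{revealing}: its realization determines $v_i$.
\end{assume}

Let $C(I)$ be the least cost of a revealing signal. Theorem \ref{T5} uses a second measure. The \emph{top-up cost} is at most $C$ if, for every signal $s$, there is a signal $s^+$ that determines both $v_i$ and the realization of $s$, with $c(s^+)\leq c(s)+C$. When signals can be combined at subadditive cost, the top-up cost is at most $C(I)$.

\subsection{Mechanism Design}

After observing their signals, agents send messages simultaneously. A \emph{mechanism} maps the messages, possibly at random, to allocations $x_i\in\{0,1\}$, transfers $t_i$, and an estimate $e\in[0,1]$. It has \emph{cap} $T$ if always $t_i\in[0,T]$. Agent $i$ maximizes the expectation of $v_ix_i+t_i-c(s)$. Equilibrium means Bayes--Nash equilibrium, with mixing allowed.

We consider one extension of this model, and only where we say so. Under \emph{private assignment}, the planner first draws a profile of labels, independently of the state and types. Each agent sees her own label before choosing a signal, and outcomes may depend on all labels.

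\subsection{Planner's Problem}

Let $\mu=\E[v_i\mid\omega]$ be the population's average value. The planner's square loss, for a consumer outside the sample, is $\E\Var(v_i\mid\omega)+\E(e-\mu)^2$. We call the second term the \emph{error}. The \emph{ex-post benchmark} of CIL corresponds to error $0$. Their \emph{ex-ante benchmark} corresponds to error $\Var\mu$.

\section{Market Research}

Our main result holds for any cap.

\begin{theorem}\label{T1}
For every $T>0$ there are mechanisms with cap $T$, one for each $n\geq3$, such that in every instance $I$:
\begin{enumerate}
\item Every equilibrium is calibrated: $\E[\mu\mid e]=e$. Its error is therefore $\Var\mu-\Var e$, which meets the ex-ante benchmark.
\item Along some sequence of equilibria,
\[
\limsup_{n\to\infty}\E(e-\mu)^2\leq\delta(1-\delta),\qquad\delta=\min\{C(I)/T,\,1/2\}.
\]
\end{enumerate}
\end{theorem}

Raising the cap in these mechanisms only enlarges the set of available contracts. So if we let $T=T_n\to\infty$, however slowly, the error in part 2 tends to zero. This is Theorem 1 of CIL, without their assumption on combining signals.

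The bound in part 2 cannot be improved, even by giving up part 1.

\begin{theorem}\label{T2}
Fix $n$ and $T,C>0$, and let $\delta=\min\{C/T,1/2\}$. The following bounds hold in every equilibrium of every mechanism with cap $T$, with or without private assignment.
\begin{enumerate}
\item For each $p\in(0,\delta)$, there is an instance with $C(I)=C$ where the error is at least $p(1-p)$.
\item There is an instance with $C(I)=0$ where the error is at least $1/(64n)$.
\end{enumerate}
In both instances the top-up cost is at most $C$.
\end{theorem}

We now describe the mechanism and explain both results. Proofs are in the appendix.

\subsection{Scouts-and-Judges Mechanism}

All of our mechanisms divide the work. \emph{Scouts} acquire information, and their messages produce a \emph{summary} $y$ in a finite set. Two \emph{judges} tell the planner how to interpret it.

\begin{defn}\label{D1}
The \emph{judges} are agents 1 and 2. Judge 1 submits functions $f_1,f_3,\dots$ and judge 2 submits functions $f_2,f_4,\dots$, each mapping summaries to $[0,1]$. Let $R_k=f_k(y)$ and $\kappa=\min\{1,T\}$. Judge 1 gets the product with probability $\kappa R_1$ and is paid $\kappa(1-R_1^2)/2$. Judge 2 does not get the product. For each $k\geq2$, the author of $f_k$ is also paid
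\[
\kappa\,2^{-k}\big(1-(R_k-R_{k-1})^2\big).
\]
The estimate is $e=\limsup_kR_k$.
\end{defn}

In words, judge 1 states her value contingent on the summary. Judge 2 predicts that statement, judge 1 predicts the prediction, and so on.

\begin{defn}\label{D2}
In the \emph{scouts-and-judges mechanism}, agents 1 and 2 are judges. Agents $4,\dots,n$ are scouts who each send one bit, and $y$ is the vector of bits. Agent 3 submits a \emph{contract} $\{0,1\}^{n-3}\to[0,T]^{n-3}$, which determines the scouts' transfers. Agent 3 is paid nothing. Neither she nor the scouts get the product.
\end{defn}

\subsection{Intuition for Theorem \ref{T1}}

The judges' reports converge to the expectation of $v_1$ given what they commonly know. Because the reports are contingent, this includes $y$. Judge 2 knows about $v_1$ only through the state, so the limit is also a conditional expectation of $\mu$. The planner thus gets a Bayesian estimate without knowing the prior or the equilibrium.

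It remains to make $y$ informative. Imagine that the planner could offer capped bets on the true state. Consider all the ways of acquiring and reporting information that are optimal for some bet, and let many scouts follow each one. Their reports reveal a partition of the states. Averaging a bet within the cells of this partition does not change the payoff of any of these behaviors. So the bets can be settled using the partition, which the scouts themselves supply. Finally, if $\mu$ varied much within cells, a bet on that variation would make the revealing signal profitable. That would contradict the definition of the partition.

\subsection{Intuition for Theorem \ref{T2}}

Suppose the product is worth 1 to everyone, unless it has a flaw that makes it worthless. If the flaw has probability $p$, an agent who assumes that there is no flaw loses at most $pT$. Nobody checks when $pT<C$. This would remain true if payments could depend on the true state. In the worst case, then, a planner with a large sample loses nothing from being unable to verify reports.

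\section{Finite Samples}

We now ask for guarantees that hold at a given sample size for all instances at once.

\subsection{Challenges}

The equilibrium behind Theorem \ref{T1} uses scouts of every kind, and there may be many more kinds than agents. It is not enough to keep the few kinds that matter most for $\mu$. A scout who is checked by similar scouts may switch to a slightly different and cheaper signal. Stopping her requires a second kind of scout, who must be checked by a third kind, and so on.

\subsection{Statement of Theorems \ref{T3}--\ref{T5}}

Private assignment solves this problem.

\begin{theorem}\label{T3}
For all $n\geq2$ and $T>0$, there is a mechanism with private assignment and cap $T$ such that, in every instance $I$:
\begin{enumerate}
\item Every equilibrium is calibrated.
\item Some equilibrium has error at most $2/n+6\,C(I)/T$.
\end{enumerate}
\end{theorem}

By Theorem \ref{T2}, the optimal worst-case error under private assignment is thus of order $1/n+\min\{C/T,1/2\}$, for all $n$, $T$ and $C$. Without private assignment, no bound in terms of $n$ and $C/T$ alone can tend to zero.

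\begin{theorem}\label{T4}
Fix $n$ and $\rho\geq1$. For all sufficiently large $C$, there is an instance with $C(I)\leq C$, in which signals combine at additive cost, such that every equilibrium of every mechanism with cap $\rho C$ and no private assignment has error at least $1/13$.
\end{theorem}

However, the sample size only has to grow with the cap. It need not grow with the complexity of the instance.

\begin{theorem}\label{T5}
There is an absolute constant $K_0$ with the following property. If $C\geq1$, $T\geq2C$ and $n\geq K_0T^7$, there is a mechanism with cap $T$ and no private assignment such that:
\begin{enumerate}
\item In every instance, every equilibrium is calibrated.
\item In every instance with top-up cost at most $C$, some equilibrium has error at most $K_0\,(C/T)\log(T/C)$.
\end{enumerate}
\end{theorem}

\subsection{Chain-of-Checkers Mechanism}

The scouts in Theorem \ref{T3} face a fixed rule, and nobody writes a contract.

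\begin{defn}\label{D3}
In the \emph{chain-of-checkers mechanism}, agents 1 and 2 are judges and receive no labels. The rest form $\lfloor(n-2)/3\rfloor$ teams of three, with any leftover agents idle. Independently for each team, the planner draws i.i.d.\ uniform seeds $u_0,u_1,\ldots\in[0,1]$ and an independent $N\geq1$ with $\Pr(N=j)=2^{-j}$.

The team's \emph{leader} has level $0$. The other two have levels $N$ and $N+1$, in random order. A scout of level $j$ gets the label $(u_0,\dots,u_j)$. Her \emph{checker} is the teammate of level $j+1$, if there is one.

Each scout reports a sign $\pm1$. A scout of level $j$ is paid $T/(3\pi_j)$ if she has a checker and their signs agree, and nothing otherwise. Here $\pi_0=1/2$, $\pi_1=1$, and $\pi_j=1/3$ for $j\geq2$. Scouts do not get the product. The summary $y$ is the fraction of leaders who report $+1$ (or a constant, if there are no teams).
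\end{defn}

\subsection{Intuition for Theorems \ref{T3}--\ref{T5}}

In Definition \ref{D3}, $\pi_j$ is the probability that a scout of level $j$ has a checker. No scout ever knows that she is unchecked, so three agents behave like an infinite hierarchy. The main step is to show that information about $\mu$ does not leak away along that hierarchy (Lemma \ref{L2}).

In Theorem \ref{T4}, the average value depends equally on many attributes, which have different costs of observation. Scouts who look at a blend of attributes always want to tilt it toward the cheaper ones. A trace inequality shows that at most about $(n\rho)^2$ attributes are observed in equilibrium.

Theorem \ref{T5} uses the product to stop this drift. Scouts forecast a correction to the current estimate. \emph{Treated} scouts are more likely to get the product when their forecast is high, and \emph{control} scouts never get it. The difference between their optimal payoffs cancels the unknown costs, and approximately measures how well the correction lines up with $\mu$. We choose the correction to maximize this difference, less a penalty. The first-order condition says that the correction can be generated from the two groups' forecasts, which makes it an equilibrium.

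\section{Conclusion}

A cap on transfers costs nothing in terms of the ex-ante benchmark. Relative to the ex-post benchmark, its worst-case cost in large samples is exactly $\delta(1-\delta)$. In finite samples, it matters whether the planner can privately randomize roles.

Two questions remain. First, without private assignment, we do not know whether the logarithm in Theorem \ref{T5} is needed, or how far the sample size $T^7$ can be reduced. Second, our mechanisms lean heavily on the common prior and ask a great deal of the judges. It would be useful to know how close a mechanism as simple as that of CIL can come to these bounds.

\appendix
\section{Proofs}

\subsection{Notation}

For random variables, $\ip{f}{g}=\E[fg]$ and $\|f\|^2=\E f^2$. A \emph{plan} $a$ consists of a signal and a deterministic rule that maps its realizations to messages. Its cost is $c_a$. Every strategy of a scout is a mixture of plans.

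All three positive results use the next lemma, which also proves part 1 of each.

\begin{lemma}\label{L1}
Consider a mechanism with judges as in Definition \ref{D1}, where the judges' messages affect neither $y$ nor the other agents' payoffs.
\begin{enumerate}
\item In every equilibrium, $\E[\mu\mid e]=e$, and $\|e-\mu\|\leq\|g(y)-\mu\|$ for every function $g$.
\item Every equilibrium among the other agents extends to an equilibrium of the mechanism.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{T1}}

We use Definition \ref{D2}. Fix $T'\in(0,T)$. For a scout's plan $a$, let $h_a(\omega)$ be the probability that she reports $1$ in state $\omega$. A \emph{bet} is a function $x:\Omega\to[-1,1]$. A plan is \emph{optimal for} $x$ if it maximizes $T'\ip{x}{h_a}-c_a$. Let $\mathcal A^*$ be the finite set of plans that are optimal for some bet. Let $\mathcal G$ be the partition of $\Omega$ generated by the functions $h_a$, $a\in\mathcal A^*$.

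\begin{claim}\label{C1}
Every $a\in\mathcal A^*$ is optimal for some $\mathcal G$-measurable bet $x_a$.
\end{claim}
\begin{proof}
Let $a$ be optimal for $x$. Set $x_a=\E[x\mid\mathcal G]$, which is a bet, and let $b$ be optimal for $x_a$. Both plans belong to $\mathcal A^*$, so each earns the same under $x$ as under $x_a$. Since $a$ is at least as good as $b$ under $x$, it is optimal for $x_a$.
\end{proof}

\begin{claim}\label{C2}
$\E\Var(\mu\mid\mathcal G)\leq\delta'(1-\delta')$, where $\delta'=\min\{C(I)/T',1/2\}$.
\end{claim}
\begin{proof}
Let $M$ be a conditional median of $\mu$ given $\mathcal G$, and let $d=\E|\mu-M|$. Set $x=\operatorname{sign}(\mu-M)$ where $\mu\neq M$. Because $M$ is a median, we can choose $x\in[-1,1]$ on $\{\mu=M\}$ so that $\E[x\mid\mathcal G]=0$. Then $\ip{x}{\mu}=d$.

A plan that is optimal for $x$ lies in $\mathcal A^*$, so its payoff is $-c_a\leq0$. Buying the cheapest revealing signal and reporting $1$ with probability $v_i$ is a mixture of plans, with payoff $T'd-C(I)$. Hence $d\leq C(I)/T'$.

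Let $G(t)=\Pr(\mu\leq t\mid\mathcal G)$ and $g=\min\{G,1-G\}$. Then $d=\E\int_0^1g(t)\,dt\leq1/2$, so $d\leq\delta'$. If $\mu'$ is a conditionally independent copy of $\mu$, Jensen's inequality gives
\[
\E\Var(\mu\mid\mathcal G)=\tfrac12\E(\mu-\mu')^2\leq\tfrac12\E|\mu-\mu'|
=\E\int_0^1g(1-g)\,dt\leq d(1-d)\leq\delta'(1-\delta').\qedhere
\]
\end{proof}

We now construct the equilibrium. Assign the plans in $\mathcal A^*$ to the scouts cyclically. The vector $(h_a)_{a\in\mathcal A^*}$ takes distinct values on distinct cells of $\mathcal G$. For scout $i$, compute the frequency of $1$s under each plan among the \emph{other} scouts, and let $\widehat G_i$ be the cell whose vector is nearest.

The law of $\widehat G_i$ given $\omega$ depends only on the cell of $\omega$. By the law of large numbers, this transition matrix between cells tends to the identity, uniformly in $i$. So does its inverse. Since $T'<T$, for all large $n$ there are functions $d_i:\mathcal G\to[-T,T]$ with
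\[
\E[d_i(\widehat G_i)\mid\omega]=T'x_a(\omega),\qquad\text{where $a$ is the plan of scout $i$.}
\]

Let agent 3 buy a cheapest signal and submit the following contract. Scout $i$ gets the positive part of $d_i(\widehat G_i)$ if she reports $1$, and the negative part if she reports $0$. Both lie in $[0,T]$. Types are independent given $\omega$, so her payoff from any plan $b$ is a constant plus $T'\ip{x_a}{h_b}-c_b$. By Claim \ref{C1}, her assigned plan is a best response. Agent 3 is indifferent among contracts.

By Lemma \ref{L1}, this extends to an equilibrium. The summary identifies the cell with probability tending to one, so Lemma \ref{L1} and Claim \ref{C2} bound the error by $\delta'(1-\delta')+o(1)$. For small $n$, the zero contract gives an equilibrium. Letting $T'\uparrow T$ slowly with $n$ completes the proof.\qed

\subsection{Proof of Theorem \ref{T2}}

\emph{Part 1.} Let $v_i=\theta_i=\omega\in\{0,1\}$ with $\Pr(\omega=0)=p$. A constant signal is free and the revealing signal costs $C$. Suppose an agent buys the latter, after any label. She could instead buy the free signal and behave as if she had seen $\omega=1$. This changes her outcome only in state $0$, where the product is worthless. She loses at most $pT<C$, so the deviation is profitable. In equilibrium, $e$ is therefore independent of $\omega$, and the error is at least $\Var\mu=p(1-p)$.

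\emph{Part 2.} Let $\mu=\frac12\pm\epsilon$ with equal probability, where $\epsilon=1/(4\sqrt n)$. Let $v_i=\theta_i$ be Bernoulli with mean $\mu$. The only signal is $v_i$, and it is free. The Kullback--Leibler divergence between the two laws of $(v_1,\dots,v_n)$ is $2n\epsilon\log\frac{1+2\epsilon}{1-2\epsilon}\leq16n\epsilon^2=1$. By Pinsker's inequality, their total variation distance is at most $2^{-1/2}$. The squared distances from any $e$ to the two values of $\mu$ sum to at least $2\epsilon^2$. So the error is at least $\epsilon^2(1-2^{-1/2})\geq1/(64n)$.\qed

\subsection{Proof of Theorem \ref{T3}}

We use Definition \ref{D3}. Let $\lambda=T/6$. Now $h_a(\omega)$ denotes the expected sign under plan $a$, and $a$ is \emph{optimal for} $x$ if it attains
\[
W(x)=\max_b\big\{\ip{x}{h_b}-c_b/\lambda\big\}.
\]

\begin{lemma}\label{L2}
There is a nonempty set of plans $\mathcal A^*$ such that, with $H^*=\operatorname{conv}\{h_a:a\in\mathcal A^*\}$:
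\begin{enumerate}
\item Every $a\in\mathcal A^*$ is optimal for some $x_a\in H^*$.
\item Some $h^*\in H^*$ satisfies $\|2\mu-1-h^*\|^2\leq4C(I)/\lambda$.
\end{enumerate}
\end{lemma}

Since $h^*$ and the $x_a$ lie in $H^*$, there is a Markov chain $a_0,a_1,\dots$ on $\mathcal A^*$ with the following properties. The average of $h_{a_0}$ over the initial distribution is $h^*$. The average of $h_{a_{j+1}}$ given $a_j=a$ is $x_a$. Generate this chain from the seeds, using $u_j$ for step $j$. A scout of level $j$ can compute $a_j$ from her label. Let her follow it.

Given her label, she has a checker with probability $\pi_j$. (For $j\geq2$, this is $2^{-j}/(2^{-j}+2^{1-j})$.) That event is independent of the seeds, the state and the types. The checker's sign has mean $x_{a_j}(\omega)$ given $\omega$. So her payoff from plan $b$ is
\[
\frac T3\cdot\frac{1+\ip{x_{a_j}}{h_b}}2-c_b,
\]
which $a_j$ maximizes. This is an equilibrium among the scouts.

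Given $\omega$, the signs of the $m=\lfloor(n-2)/3\rfloor$ leaders are independent with mean $h^*(\omega)$. Hence
\[
\|y-\mu\|^2\leq\frac1{4m}+\frac14\|2\mu-1-h^*\|^2\leq\frac1{4m}+\frac{6C(I)}T.
\]
If $n\geq8$ then $m\geq n/8$, and Lemma \ref{L1} gives the result. If $n<8$, calibration already bounds the error by $1/4<2/n$.\qed

\subsection{Proof of Theorem \ref{T4}}

Measure money in units of $C$. Transfers then lie in $[0,\rho]$, and the product is worth at most $1/C$.

\emph{Step 1: a Gaussian model.} Let $D=\lceil30(n\rho)^2\rceil$ and let $\omega$ be standard normal in $\R^D$. Let $Q$ be diagonal with distinct entries $\gamma_1,\dots,\gamma_D\in[\frac12,1]$. Each $D\times D$ matrix $A$ defines a signal $A\omega+\xi$ with cost $\tr(AQA^\top)$. The noise $\xi$ is standard normal, and independent across agents and signals.

Let $u=D^{-1/2}(1,\dots,1)^\top$, and let $A_0$ have first row $u^\top$ and all other rows zero. Set $v_i=1$ if the first coordinate of agent $i$'s realization of $A_0$ is nonnegative, and $v_i=0$ otherwise. Then $A_0$ is revealing and costs at most $1$. With $\Phi$ the normal distribution function, $\mu=\Phi(u^\top\omega)$ has variance $1/12$.

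\emph{Step 2: finite instances.} For each integer $\nu\geq1$, take a finite $1/\nu$-net of the ball $\|A\|_F\leq\sqrt{2(\rho+1)}+1$ that contains $0$ and $A_0$. The state of instance $I_\nu$ is a rounding $\hat\omega$ of $\omega$ to a finite grid. A type lists $A\hat\omega+\xi$ for each $A$ in the net, with each coordinate clipped and rounded down to a finite grid that contains $0$. Values are defined as before. An agent can buy any set of these entries at the sum of their costs.

Spreading a rounded entry uniformly over its grid cell neither adds nor removes information. Gaussian densities are continuous, so we can choose the grids such that the joint law of $\omega$ and all the spread entries is within $1/\nu$ of the Gaussian one in total variation. We also require $\|\Phi(u^\top\hat\omega)-\Phi(u^\top\omega)\|\leq1/\nu$.

Suppose the theorem fails. Then for every $\nu$ there are $C\geq\nu$, a mechanism, and an equilibrium in $I_\nu$ with error below $1/13$. Below, $o(1)$ refers to $\nu\to\infty$ and is uniform over agents and signals.

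Strategies in $I_\nu$ can be run in the Gaussian model. Conversely, a Gaussian signal in the ball can be imitated in $I_\nu$ using the nearest net point. These translations change expected transfers, costs and the error by $o(1)$. Also, a bundle of Gaussian signals $A_1,\dots,A_l$ is Blackwell-equivalent to a single signal $A$ with $A^\top A=\sum_jA_j^\top A_j$, which has the same cost.

We thus obtain a strategy profile in the Gaussian model with error at most $1/13+o(1)$. Each signal used, together with its message rule, maximizes transfers minus costs over the ball, up to $o(1)$. It costs at most $\rho+1$, since a free signal was available. So it lies at distance at least $1$ from the boundary of the ball.

\emph{Step 3: first-order conditions.} Let $\alpha$ range over pairs consisting of an agent $i$ and a bundle that she uses. Let $p_\alpha$ be its probability and $A_\alpha$ its matrix, so $\sum_\alpha p_\alpha=n$. Let $t\in[0,\rho]$ be her expected transfer given everyone's choices and realizations. Define
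\[
S_\alpha=\E[t(\xi_i\xi_i^\top-\mathrm{Id})\mid\alpha],\qquad
K_{\alpha\beta}=\E[t\,\xi_i\xi_j^\top\mid\alpha,\beta],
\]
where $\beta$ belongs to an agent $j\neq i$. Set $K_{\alpha\beta}=0$ if $\beta$ belongs to $i$. The operator norm of $S_\alpha$ is at most $2\rho$. The entries of $\xi_i\xi_j^\top$ are orthonormal, so $\|K_{\alpha\beta}\|_F\leq\rho$ by Bessel's inequality.

The agent could feed her message rule $A\omega+\Sigma^{1/2}\xi_i$, for any $A$ within distance $1$ of $A_\alpha$ and any $\mathrm{Id}\preceq\Sigma\preceq2\,\mathrm{Id}$, by adding noise to signal $A$. Differentiating the Gaussian density shows that her expected transfer has second derivatives in $(A,\Sigma)$ bounded in terms of $D$ and $\rho$ alone. Its gradients at $(A_\alpha,\mathrm{Id})$ are $\E[t\,\xi_i\omega^\top\mid\alpha]$ and $S_\alpha/2$. Approximate optimality therefore gives
\[
\E[t\,\xi_i\omega^\top\mid\alpha]=2A_\alpha Q+o(1),\qquad S_\alpha\preceq o(1)\,\mathrm{Id}.
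\]

Now condition on all the chosen matrices $A_j$ and realizations $r_j$, so that $t$ is fixed and $\xi_j=r_j-A_j\omega$. The gradient of the log density of $\omega$ is $-\omega+\sum_jA_j^\top\xi_j$. Integrating by parts shows that $-A_i-\xi_i\omega^\top+\sum_j\xi_i\xi_j^\top A_j$ has conditional mean zero. Multiplying by $t$ and taking expectations,
\begin{equation}\label{E1}
S_\alpha A_\alpha+\sum_\beta p_\beta K_{\alpha\beta}A_\beta=2A_\alpha Q+o(1).
\end{equation}

\emph{Step 4: few coordinates are observed.} Consider families $\phi=(\phi_\alpha)$ of vectors in $\R^D$, with squared norm $\sum_\alpha p_\alpha|\phi_\alpha|^2$. Define $(S\phi)_\alpha=S_\alpha\phi_\alpha$ and $(K\phi)_\alpha=\sum_\beta p_\beta K_{\alpha\beta}\phi_\beta$. The Hilbert--Schmidt norm of $K$ is at most $n\rho$. Let $\phi^d$ be the family of $d$-th columns of the $A_\alpha$. Equation \eqref{E1} reads
\[
(S+K)\phi^d=2\gamma_d\phi^d+o(1).
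\]

Compress $S$ and $K$ to the span of $\phi^1,\dots,\phi^D$, and write everything in an orthonormal basis of that span. Along a subsequence, the dimension is constant and the vectors and matrices converge. Let $\Lambda$ be the set of $d$ for which $\phi^d$ has a nonzero limit. These limits are eigenvectors of the limiting $S+K$, with distinct eigenvalues $2\gamma_d\geq1$. The trace of $S+K$ on their span is at least $|\Lambda|$. It is at most $n\rho\sqrt{|\Lambda|}$, because $S\preceq0$ in the limit. Hence $|\Lambda|\leq(n\rho)^2$.

Setting all columns outside $\Lambda$ to zero changes the joint law of the state and the realizations by $o(1)$ in total variation. After this change, the realizations depend on the state only through $\omega_\Lambda$. So the error is at least
\[
\tfrac1{12}-\Var\E[\mu\mid\omega_\Lambda]-o(1).
\]
Here $\E[\mu\mid\omega_\Lambda]$ is a $(2\pi)^{-1/2}$-Lipschitz function of a normal variable with variance $|\Lambda|/D\leq1/30$. Its variance is thus at most $1/(60\pi)<1/12-1/13$, a contradiction.\qed

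\subsection{Proof of Theorem \ref{T5}}

We need a way to pick a coordinate with nearly the highest mean from finitely many samples, with probabilities that are exactly a gradient.

\begin{lemma}\label{L3}
Let $k\geq1$, $\tau\in(0,1)$ and $m\geq20k^4/\tau^3$. There is a polynomial $P$ that is convex on $[-1,1]^k$ and satisfies there
\begin{equation}\label{E2}
\big|P(h)-\tfrac12\max\{0,h_1,\dots,h_k\}\big|\leq\tau.
\end{equation}
There is also a randomized rule that takes $m$ signs for each coordinate and returns either a coordinate or $0$. If the signs are independent, and those for coordinate $z$ have mean $h_z$, it returns $z$ with probability $\partial_zP(h)$.
\end{lemma}

\subsubsection{The Mechanism}

Let $\delta=C/T$, $J=\lceil\log_2(1/\delta)\rceil$ and $k=2J$. The set of \emph{steps} is $Z=\{0\}\cup\{\pm2^{-j}:1\leq j\leq J\}$. Its nonzero elements index the coordinates in Lemma \ref{L3}. Set
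\[
\lambda=\frac{T}{\log((k+1)/\delta)},\qquad\eta=\frac C\lambda,\qquad\tau=\frac\delta T,\qquad m=\lceil20k^4/\tau^3\rceil.
\]
Then $\delta\leq\eta=O(\delta\log(1/\delta))$. All implied constants in this proof are absolute.

A scout's message is a \emph{forecast} $q\in\Delta(Z)$ with every $q_z\geq\delta/(k+1)$. Write $\bar q=\sum_zzq_z$. Given a step $z$, let $\tilde z$ equal $z$ with probability $1-\delta$, and be uniform on $Z$ otherwise. The score of a forecast is
\[
u_z(q)=\lambda\,\E\Big[\log\frac{(k+1)q_{\tilde z}}\delta\;\Big|\;z\Big]\in[0,T].
\]

The planner computes a number $Y\in[0,1]$ in rounds, starting from $Y=0$. (All messages are still sent simultaneously.) Each round has its own $mk+1$ pairs of scouts. In each pair, the \emph{treated} scout reports $q^1$ and gets the product with probability $\frac12+\bar q^1$. The \emph{control} scout reports $q^0$ and does not get it.

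To \emph{draw a step} from $mk$ pairs, allot $m$ of them to each $z\neq0$. From each pair, independently draw a sign with mean
\begin{equation}\label{E3}
\frac{[u_z(q^1)-u_0(q^1)]-[u_z(q^0)-u_0(q^0)]-Yz-\frac34z^2}{4T}\in\Big[-\frac34,\frac34\Big].
\end{equation}
Then apply the rule of Lemma \ref{L3}. A scout with forecast $q$ is paid $u_z(q)$, where $z$ is drawn from the $mk$ pairs other than her own. The planner also draws a step $z$ from the first $mk$ pairs, and replaces $Y$ by the point of $[0,1]$ nearest to $Y+z$.

The judges' summary is the final $Y$, which is a multiple of $2^{-J}$. Remaining agents are idle.

\subsubsection{Equilibrium in One Round}

A scout's payoff does not depend on later rounds, so we can construct an equilibrium round by round. Fix the earlier rounds and let $r=\mu-Y$.

A \emph{channel} $\zeta$ gives a distribution of the step $z$ for each of the finitely many values of $(\omega,Y)$ that have positive probability. We record it as the vector of probabilities of the nonzero steps. Suppose $z$ is drawn from $\zeta$, independently of a given scout's type conditional on $\omega$. Up to a constant, her payoff from plan $a$ is
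\[
U_0(a,\zeta)=\E u_z(q)-c_a\quad\text{(control)},\qquad
U_1(a,\zeta)=U_0(a,\zeta)+\E[v_i\bar q]\quad\text{(treated)}.
\]
These are affine in $\zeta$, and plans form a compact set. Let $W_0(\zeta)$ and $W_1(\zeta)$ be their maxima.

\begin{claim}\label{C3}
For every channel, $\big|W_1(\zeta)-W_0(\zeta)-\E[\mu z]\big|\leq\frac14\E z^2+O(\eta)$.
\end{claim}
\begin{proof}
The difference $W_1-W_0$ is at least $\E[v_i\bar q]$ evaluated at an optimal control plan. It is at most $\E[v_i\bar q]$ evaluated at an optimal treated plan. Take either plan, with signal $s$.

The scout could instead buy $s^+$ and report the conditional law $q^*$ of $\tilde z$, which is an admissible forecast. This raises her score by $\lambda\,\E\,\mathrm{KL}(q^*\|q)$. She loses at most $C$ in costs and $1\leq C$ in allocation. Since Kullback--Leibler divergence dominates squared Hellinger distance,
\[
H^2:=\E\sum_z\big(\sqrt{q_z}-\sqrt{q^*_z}\big)^2\leq2\eta.
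\]
Write $q_z-q^*_z=2\sqrt{q^*_z}(\sqrt{q_z}-\sqrt{q^*_z})+(\sqrt{q_z}-\sqrt{q^*_z})^2$. By Cauchy--Schwarz,
\[
\E|\bar q-\bar q^*|\leq2\|\tilde z\|H+H^2\leq\tfrac14\|\tilde z\|^2+5H^2\leq\tfrac14\E z^2+O(\eta).
\]
Finally, $s^+$ reveals $v_i$, so $\E[v_i\bar q^*]=\E[v_i\tilde z]=\E[\mu\tilde z]=(1-\delta)\E[\mu z]$.
\end{proof}

Let $P^*(\zeta)=\max_{h\in[-1,1]^k}\{\zeta\cdot h-P(h)\}$. By \eqref{E2}, $P^*\geq-\tau$ everywhere, and $P^*\leq\tau$ when the nonzero steps have total probability at most $1/2$. Let $\zeta^*$ be a channel that maximizes the continuous function
\[
\Psi(\zeta)=W_1(\zeta)-W_0(\zeta)-\E\big[Yz+\tfrac34z^2\big]-4T\,\E P^*(\zeta).
\]

\begin{claim}\label{C4}
Under $\zeta^*$, $\|r-z\|^2\leq\frac{13}{16}\|r\|^2+O(\eta)$.
\end{claim}
\begin{proof}
Claim \ref{C3} gives, for every channel,
\[
\E[rz-z^2]-O(\eta)\leq\Psi(\zeta)+4T\,\E P^*(\zeta)\leq\E[rz-\tfrac12z^2]+O(\eta).
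\]
Let $z(r)$ be the step between $0$ and $r/2$ that is farthest from $0$. If it is nonzero, then $z(r)/r\in(\frac14,\frac12]$, so $rz(r)-z(r)^2\geq\frac3{16}r^2$. Otherwise $|r|\leq2\delta$. Consider the channel that picks $z(r)$ or $0$ with equal probability. Since $T\tau=\delta$, it shows that $\Psi(\zeta^*)\geq\frac3{32}\|r\|^2-O(\eta)$. Hence, under $\zeta^*$,
\[
\|r\|^2-\|r-z\|^2=2\,\E[rz-\tfrac12z^2]\geq\tfrac3{16}\|r\|^2-O(\eta).\qedhere
\]
\end{proof}

\begin{claim}\label{C5}
The round has an equilibrium in which every step is drawn according to $\zeta^*$.
\end{claim}
\begin{proof}
Let $a$ maximize $U_1(\cdot,\zeta^*)$. For a mixture of plans $\sigma$, define
\[
\Gamma(\zeta,\sigma)=U_1(a,\zeta)-U_0(\sigma,\zeta)-\E\big[Yz+\tfrac34z^2\big]-4T\,\E P^*(\zeta).
\]
We have $\min_\sigma\Gamma(\zeta,\sigma)\leq\Psi(\zeta)$, with equality at $\zeta^*$. So $\zeta^*$ is a maximin point. The function $\Gamma$ is continuous, concave in $\zeta$ and affine in $\sigma$, on compact convex sets. The minimax theorem therefore gives a saddle point $(\zeta^*,\sigma^*)$. In particular, $\sigma^*$ maximizes $U_0(\cdot,\zeta^*)$.

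Let all treated scouts play $a$, and let all control scouts play $\sigma^*$ independently. Given $(\omega,Y)$, the signs used to draw a step are independent. Their means $h_z$ are the conditional expectations of \eqref{E3}. By Lemma \ref{L3}, the step follows the channel $\nabla P(h)$.

On the other hand,
\[
\Gamma(\zeta,\sigma^*)=\text{constant}+4T\,\E[\zeta\cdot h-P^*(\zeta)].
\]
Since $P$ is convex and $h$ is interior to the cube, $\zeta\cdot h-P^*(\zeta)\leq P(h)$, with equality exactly when $\zeta=\nabla P(h)$. That is a channel, and $\zeta^*$ maximizes $\Gamma(\cdot,\sigma^*)$. So $\zeta^*=\nabla P(h)$. No scout affects the step on which she is scored, so all are best responding.
\end{proof}

Projecting $Y+z$ onto $[0,1]$ only brings it closer to $\mu$. By Claims \ref{C4} and \ref{C5}, after $O(J)$ rounds we have $\|Y-\mu\|^2=O(\eta)$. Lemma \ref{L1} gives an equilibrium with error $O(\eta)$. The number of agents used is $O(Jmk)=O(J^6T^3/\delta^3)$, which is $O(T^7)$ because $1/\delta\leq T$.\qed

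\subsection{Proof of Lemma \ref{L1}}

\emph{Part 1.} Let $\mathcal L_i$ be the finite-dimensional space of random variables that are functions of $y$, judge $i$'s choice of signal, and its realization. Set $R_0=v_1$. Judge 1's payoff from $f_1$ is $\kappa(v_1R_1+(1-R_1^2)/2)$. Up to a term that she does not control, this is $-\kappa(R_1-R_0)^2/2$.

So each $f_k$ enters its author's payoff only through a negative multiple of $(R_k-R_{k-1})^2$, and she does not affect $R_{k-1}$. In equilibrium, $R_k$ is therefore almost surely the conditional expectation of $R_{k-1}$ given $y$ and her information. That is, it is the orthogonal projection of $R_{k-1}$ onto $\mathcal L_1$ for odd $k$, and onto $\mathcal L_2$ for even $k$.

By von Neumann's theorem \cite{vN}, alternating orthogonal projections onto two closed subspaces converge to the projection onto their intersection. Here the spaces are finite-dimensional, so the convergence is almost sure. Thus $e$ is the projection of $v_1$ onto $\mathcal L=\mathcal L_1\cap\mathcal L_2$.

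Given $\omega$, the value $v_1$ is independent of $y$ and judge 2's information jointly. So $\ip{v_1}{g}=\ip{\mu}{g}$ for all $g\in\mathcal L_2$, and $e$ is also the projection of $\mu$ onto $\mathcal L$. This space contains every function of $e$ and every function of $y$, which gives both assertions.

\emph{Part 2.} Fix the other agents' strategies. Given distributions $\sigma=(\sigma_1,\sigma_2)$ over the judges' signals, define their reports recursively by the conditional expectations above. Do so for every signal, including those of probability zero. The probabilities of the conditioning events, given the signal, do not depend on $\sigma$. Each report is therefore a polynomial in $\sigma$.

The payoff from choosing a signal and reporting in this way is a uniformly convergent series, so it is continuous in $\sigma$. By Kakutani's theorem, some $\sigma$ puts weight only on payoff-maximizing signals. The judges are then best responding, and the other agents' incentives are unchanged.\qed

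\subsection{Proof of Lemma \ref{L2}}

Let $\mathcal A_0$ be the finite set of all plans. Recursively, let $H_k=\operatorname{conv}\{h_a:a\in\mathcal A_k\}$, and let $\mathcal A_{k+1}$ be the set of plans that are optimal for some $x\in H_k$. By induction, these sets are nonempty, decreasing, and closed under reversing all reported signs. So $H_k=-H_k$, and $\mathcal A_{\ell+1}=\mathcal A_\ell$ for some $\ell$. Setting $\mathcal A^*=\mathcal A_\ell$ gives part 1.

For part 2, note that buying the cheapest revealing signal and reporting $+1$ with probability $v_i$ is a mixture of plans. Hence $2\mu-1\in H_0$, and $W(x)\geq\ip{x}{2\mu-1}-C(I)/\lambda$ for all $x$.

Let $h^*$ be the projection of $2\mu-1$ onto $H^*$. Set $r=2\mu-1-h^*$ and $x_0=r/2\in H_0$. Let $x_{k+1}$ be the projection of $x_k$ onto $H_{k+1}$. The projection inequality and the symmetry of $H_{k+1}$ give, for all $h\in H_{k+1}$,
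\begin{equation}\label{E4}
|\ip{x_k-x_{k+1}}{h}|\leq\ip{x_k-x_{k+1}}{x_{k+1}}\leq\tfrac12\big(\|x_k\|^2-\|x_{k+1}\|^2\big)=:d_k.
\end{equation}

A plan that is optimal for $x_k$ belongs to $\mathcal A_{k+1}$. So \eqref{E4} gives $W(x_k)\leq W(x_{k+1})+d_k$. Let $b\in\mathcal A^*$ be optimal for $x_\ell$. Since $h_b$ lies in every $H_k$ and $c_b\geq0$, \eqref{E4} also gives $W(x_\ell)\leq\ip{x_0}{h_b}+\sum_{k<\ell}d_k$. The $d_k$ sum to at most $\|x_0\|^2/2$. Therefore
\[
\ip{x_0}{2\mu-1}-C(I)/\lambda\leq W(x_0)\leq\ip{x_0}{h_b}+\|r\|^2/4.
\]
Because $h_b\in H^*$, the projection inequality for $h^*$ gives $\ip{x_0}{2\mu-1-h_b}\geq\|r\|^2/2$. Hence $\|r\|^2/4\leq C(I)/\lambda$.\qed

\subsection{Proof of Lemma \ref{L3}}

Let $\beta=k/\tau$ and $L(x)=\beta^{-1}\log(1+\sum_z\exp(\beta x_z))$. This function is convex and within $\tau$ of $\max\{0,x_1,\dots,x_k\}$. Its first partial derivatives are nonnegative and sum to at most $1$. Its second and third partial derivatives are $\beta$ and $\beta^2$ times central moments of indicator variables, so they are bounded by $\beta$ and $\beta^2$.

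Let $X_z$ be the average of the $m$ signs for coordinate $z$. With $\epsilon=\tau/(8k)$, define the polynomials
\[
B(h)=\E L(X),\qquad P(h)=\tfrac12B(h)+\tfrac\epsilon2\sum_z(1+h_z)^2.
\]
We have $|B(h)-L(h)|\leq\E\max_z|X_z-h_z|\leq\sqrt{k/m}\leq\tau/4$. The quadratic term is at most $\tau/4$. This proves \eqref{E2}.

Let $\Delta_{zj}$ denote half the change in a function when the $j$-th sign of coordinate $z$ goes from $-1$ to $+1$. Independence gives
\[
\partial_zB=\sum_j\E\,\Delta_{zj}L(X),\qquad
\partial_w\partial_zB=\sum_{l,j:\,(w,l)\neq(z,j)}\E\,\Delta_{wl}\Delta_{zj}L(X).
\]
Each $m^2\Delta_{wl}\Delta_{zj}L(X)$ is an average of $\partial_w\partial_zL$ over points within $\ell_1$-distance $4/m$ of $X$. When $w=z$, the sum omits $m$ of its $m^2$ terms. So each entry of $\nabla^2B$ is within $4\beta^2/m+\beta/m\leq5\beta^2/m$ of the corresponding entry of $\E\nabla^2L(X)\succeq0$. Thus $\nabla^2B\succeq-(5k\beta^2/m)\,\mathrm{Id}\succeq-2\epsilon\,\mathrm{Id}$, and $P$ is convex.

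Given the signs, the rule returns $z$ with probability
\[
\tfrac12\sum_j\Delta_{zj}L(X)+\epsilon(1+X_z).
\]
This is nonnegative and has mean $\partial_zP(h)$. Also, $\sum_j\Delta_{zj}L(X)$ is within $2\beta/m$ of $\partial_zL(X)$. So the probabilities sum to at most $\frac12+k\beta/m+\tau/4\leq1$. The rule returns $0$ with the remaining probability.\qed

\end{document}
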